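# Optimal decoherence assisted spin squeezing generation in N qubits and in superpositions of GHZ and W states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when identical, independent noise on N qubits turns an unsqueezed state into a spin squeezed one, for arbitrary states and qubit channels. Kitagawa–Ueda squeezing is generated exactly by the channels that are neither unital nor semiclassical. For each such channel we find the best reachable Kitagawa–Ueda and Wineland parameters. Over all channels, the best Wineland parameter reachable from an unsqueezed state is $(2+o(1))/\sqrt N$, and amplitude damping attains it. Zero-temperature amplitude damping is also the only time-independent Markovian noise that permits permanent Wineland squeezing. For the superposition of tripartite GHZ and W states, the previously reported generation by the three standard channels does not occur, while damping towards the opposite pole does generate Kitagawa–Ueda squeezing.

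## I. Introduction

Spin squeezing [1,2] lowers the noise of a collective spin component below that of a coherent spin state. It improves spectroscopy and certifies entanglement [3–5]. It is normally produced by interactions, measurements or collective dissipation, and independent noise is regarded as the obstacle.

Wang et al. [6] followed one-axis twisted states through amplitude damping, phase damping and depolarization. They found sudden death of squeezing, which some states escape under amplitude damping. In their setting the direction of the mean spin is fixed by symmetry. Precision floors for the standard noise models are known [7,8], and squeezed states keep the optimal metrological scaling under general single-qubit noise [9]. Tucker et al. [10] showed that single-particle decay can improve squeezing when a drive and collective emission are also present.

Sharma and Ganguly [11,12] asked whether independent noise *alone* can generate squeezing. For superpositions of three-qubit GHZ and W states, Ref. [12] reports generation by all three standard channels, and permanent generation by depolarization. To our knowledge there has been no general criterion for the effect and no limit on its size.

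Here we treat all particle numbers, states and qubit channels.

- Theorem 1 classifies the generating channels and gives the optimum for each.
- Theorem 2 gives the optimum over all channels, $\xi_{\rm out}^2\simeq 2\xi_{\rm in}/\sqrt N$, with the sharp constant.
- Theorem 3 identifies the only Markovian noise that allows permanent Wineland squeezing.
- Theorem 4 shows which forms of squeezing can never be generated.
- Theorem 5 solves the GHZ–W problem and corrects the conclusions of Ref. [12].

The class of channels in Theorem 1 is the one that Streltsov, Kampermann and Bruß found for the local creation of discord-type correlations [13] (see also [14]). We borrow their terminology but do not use their theorem.

## II. Spin squeezing, decoherence channels and initial states

Let $\rho$ be any state of $N\ge2$ qubits and $\vec J=\frac12\sum_i\vec\sigma^{(i)}$. For $a\in\mathbb R^3$ put
$$m=\frac2N\langle\vec J\rangle,\qquad V(a)=\frac4N\,{\rm Var}(a\cdot\vec J).$$
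The function $\sqrt V$ is a seminorm, and $V(n)\le N[1-(n\cdot m)^2]$ for unit $n$. Below, $n$ always denotes a unit vector.

The Kitagawa–Ueda (KU) and Wineland parameters are
$$\xi_S^2=\min_{n\perp m}V(n),\qquad \xi_R^2=\xi_S^2/|m|^2 .$$
Both are set to $+\infty$ if $m=0$. A state is squeezed in either sense when the corresponding parameter is below 1. A channel $\Lambda$ *generates* squeezing if $\rho'=\Lambda^{\otimes N}(\rho)$ is squeezed for some unsqueezed $\rho$. Primes refer to the output.

We also use the symmetric pair correlation matrix
$$C_{kl}=\frac1N\sum_{i\ne j}\big\langle(\sigma^{(i)}_k-m_k)(\sigma^{(j)}_l-m_l)\big\rangle ,$$
for which
$$V(a)=|a|^2-(a\cdot m)^2+a^TCa. \tag{1}$$

### A. General channel

A qubit channel acts on Bloch vectors as $r\mapsto Ar+b$ and maps the unit ball into itself. Call the image $E$. The channel is *unital* if $b=0$, and *semiclassical* if $E$ lies on a line through the origin.

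The adjoint channel sends $\vec\sigma-m'$ to $A(\vec\sigma-m)$. Hence
$$m'=Am+b,\qquad C'=ACA^T, \tag{2}$$
which extends the Heisenberg-picture calculation of Ref. [6]. For a direction $n$ write
$$a=A^Tn,\qquad \beta=n\cdot b,\qquad \delta(n)=1-|a|^2+\beta^2=1-n^TBn,$$
where $B=AA^T-bb^T$. If $n\perp m'$, Eqs. (1) and (2) give
$$a\cdot m=-\beta,\qquad V'(n)=V(a)+\delta(n). \tag{3}$$
So when $\beta\neq0$, a transverse output direction probes an input direction that is *not* transverse. This is the mechanism of generation.

**Lemma 1.** For every channel, every $n$ and every $|m|\le 1$,
$$|a|+|\beta|\le1,\qquad \|A\|^2(1-|m|^2)\le1-|m'|^2. \tag{4}$$
Consequently $\delta(n)\ge2|\beta|$ and $\delta(n)\ge|b|^2$.

*Proof.* The first inequality says that $|n\cdot(Ar+b)|\le1$ on the ball.

For the second, take $|m|<1$ and a unit vector $e$. The line $m+te$ meets the sphere at $t_-<0<t_+$, with $t_+t_-=-(1-|m|^2)$. Give these two points probabilities for which $t$ has mean zero. Then $t^2$ has mean $1-|m|^2$, and averaging $|m'+tAe|^2\le1$ gives
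$$|m'|^2+(1-|m|^2)|Ae|^2\le1 .$$
Now maximize over $e$.

Finally, $\delta\ge1-(1-|\beta|)^2+\beta^2=2|\beta|$. The second inequality at $m=0$ gives $|b|^2\le1-|a|^2\le\delta$. ∎

### B. Amplitude damping, phase damping and depolarization

With $\eta=e^{-\gamma t}$, the standard trace-preserving channels are as follows.

| Channel | $A$ | $b$ |
|---|---|---|
| Amplitude damping towards $\lvert0\rangle$ | ${\rm diag}(\sqrt\eta,\sqrt\eta,\eta)$ | $(1-\eta)e_z$ |
| Phase damping | ${\rm diag}(\eta,\eta,1)$ | $0$ |
| Depolarization | $\frac13(4\eta-1)I$ | $0$ |

### C. Initial states

The tripartite state of Ref. [12] is
$$|\psi_\alpha\rangle=\sqrt\alpha\,\frac{|000\rangle+|111\rangle}{\sqrt2}+\sqrt{1-\alpha}\,\frac{|100\rangle+|010\rangle+|001\rangle}{\sqrt3}. \tag{5}$$

Our optimal states come from a different family. Let $|M\rangle$ be the symmetric Dicke state with $J_z=M$. Choose an integer $K\ge1$ with $K=o(N)$, a number $\mu\in[0,1]$, and $\zeta$ bounded away from $\pm1$. Let $M_0$ be an eigenvalue of $J_z$ nearest to $N\zeta/2$, and define
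$$|\phi\rangle=\frac1{\sqrt{2K}}\sum_{k=0}^{2K-1}\Big[1+(-1)^k\sqrt{1-\mu^2}\Big]^{1/2}|M_0+k\rangle . \tag{6}$$

**Lemma 2.** Put $R=\sqrt{1-\zeta^2}$ and $q=1-1/(2K)$. The state (6) has $m_y=0$ and
$$m_x=R\mu q\,[1+O(K/N)],\qquad m_z=\zeta+O(K/N),\qquad V(e_z)\le 4K^2/N,$$
$$V(e_x)=NR^2q(1-\mu^2q)+O(K),\qquad V(e_y)=\frac{NR^2}{2K}+O(K).$$
If $m\ne0$, then
$$\xi_S\ge\min\Big\{\sqrt{V(e_y)},\ \frac{|m_z|}{|m|}\sqrt{V(e_x)}-\sqrt{V(e_z)}\Big\}. \tag{7}$$

*Proof.* The statements on $J_z$ follow from the support of the state. On this support the nonzero matrix elements of $J_+$ equal $\frac12NR[1+O(K/N)]$. The amplitudes $c_k$ obey
$$\sum_k c_kc_{k+1}=\mu q,\qquad \sum_k c_kc_{k+2}=1-1/K .$$
This gives $m_x$, and also
$$\langle J_x^2-J_y^2\rangle=\tfrac14N^2R^2(1-1/K)+O(NK),\qquad \langle J_x^2+J_y^2\rangle=\tfrac14N^2R^2+O(NK).$$
The two variances follow.

Since the amplitudes are real, $J_y$ has zero mean and zero covariance with $J_x$ and $J_z$. The transverse minimum is therefore attained at $e_y$ or at $(-m_z,0,m_x)/|m|$. The triangle inequality for $\sqrt V$ gives (7). ∎

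## III. Results

### A. Dynamics with an arbitrary channel

Define
$$\Xi(\Lambda)=\inf\big\{\delta(n)/|v|^2:\ v\in E,\ v\neq0,\ n\perp v\big\}. \tag{8}$$

**Theorem 1.**

(a) A unital or semiclassical channel generates neither KU nor Wineland squeezing, for any $N$.

(b) For every channel, every $N$ and every input,
$$\xi_S'^2\ge1-\lambda_{\max}(B),\qquad \xi_R'^2\ge\Xi(\Lambda).$$

(c) A channel that is neither unital nor semiclassical has $\lambda_{\max}(B)>0$ and generates KU squeezing for every $N\ge2$. For such a channel, each bound in (b) is attained as $N\to\infty$ by pure symmetric inputs whose own $\xi_S$ and $\xi_R$ tend to infinity.

In particular, a channel generates Wineland squeezing for some $N$ if and only if it is neither unital nor semiclassical and $\Xi(\Lambda)<1$.

*Proof.* (a) We may assume $m'\ne0$. If $b=0$, then $m\neq0$, and $a\perp m$ in Eq. (3). So
$$V'(n)\ge|a|^2\xi_S^2+1-|a|^2\ge\min\{1,\xi_S^2\}.$$
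Since $|m'|\le|m|\le1$, also $\xi_R'^2\ge\min\{1,\xi_R^2\}$. If the channel is semiclassical, then $n\perp m'$ implies $a=0$ and $\beta=0$, so $\xi_S'=1$.

(b) This follows from Eq. (3) and $V(a)\ge0$.

(c) Here $b\ne0$, and the range of $A$ is not contained in $\mathbb Rb$. So there is $n_0\perp b$ with $A^Tn_0\ne0$, and $\lambda_{\max}(B)>0$.

*Generation at fixed N.* Take $n$ close to $n_0$ with $\beta\ne0$. Let $\rho$ be the mixture of two neighbouring Dicke states along $a$ that has $m=-\beta a/|a|^2$. Dicke states have transverse $V\ge1$, so $\rho$ is unsqueezed. Also $V(a)\le|a|^2/N$. The output mean $m'$ is orthogonal to $n$, and it is nonzero because it is close to $b$. For $n$ close enough to $n_0$, Eq. (3) gives
$$\xi_S'^2\le1-|a|^2(1-1/N)+\beta^2<1 .$$

*Attainment.* Call $(r,n)$ *admissible* if $|r|\le1$, $v=Ar+b\ne0$ and $n\perp v$. Call it *good* if also $|r|<1$ and $\beta\neq0$.

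Good pairs are dense among admissible ones. Indeed, the $r$ with $v\in\mathbb Rb$ form a proper subspace. We can move $r$ slightly into the open ball and off this subspace, keeping $n\perp v$. A small rotation of $n$ about $v$ then makes $\beta\ne0$.

A top eigenvector $n$ of $B$ belongs to an admissible pair. It has $|a|>|\beta|$, so the plane $a\cdot r=-\beta$ cuts the ball in a disc. If this whole disc were mapped to $0$, then $A$ would have rank one with $b$ in its range, and the channel would be semiclassical.

Thus both bounds in (b) are infima over good pairs. Fix a good pair. Since $a\cdot r=-\beta\ne0$, we can choose input axes with $e_z=a/|a|$ and $r=(r_x,0,\zeta)$, where $\zeta\ne0$ and $0\le r_x<R$. Fix $K$ with $Rq>r_x$, and use the state (6) with $\mu=r_x/(Rq)$.

By Lemma 2, $m=r+O(1/N)$ and $V(e_z)=O(1/N)$, while $V(e_x)$ and $V(e_y)$ grow linearly in $N$. Equation (7) gives $\xi_S\to\infty$.

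At the output $m'=v+O(1/N)$, so some unit vector $n_N=n+O(1/N)$ is orthogonal to $m'$. Moreover,
$$\sqrt{V(A^Tn_N)}\le\sqrt{V(e_z)}+O(1/N)\sqrt N\to0 .$$
Hence $V'(n_N)\to\delta(n)$ and $|m'|\to|v|$. Letting the good pair approach the relevant infimum slowly with $N$ completes the proof. ∎

For a generating channel, unsqueezed inputs are therefore asymptotically as good as the best squeezed inputs.

As an example, take thermal amplitude damping, with $A={\rm diag}(\sqrt\eta,\sqrt\eta,\eta)$ and $b=(1-\eta)\tau e_z$, where $0<\eta<1$ and $0<\tau\le1$. Then $\lambda_{\max}(B)=\eta$, attained at $e_y$. On the unit sphere,
$$|Ar+b|^2=\eta+(1-\eta)\tau^2-\eta(1-\eta)(r_z-\tau)^2 ,$$
and the maximum can be taken in the $xz$ plane. So
$$\Xi=\frac{1-\eta}{\eta+(1-\eta)\tau^2}.$$
Wineland squeezing can be generated exactly when $\eta>(1-\tau^2)/(2-\tau^2)$. At zero temperature, $\tau=1$, this holds for every $0<\eta<1$.

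### B. Dynamics with the optimal channel

We now optimize over the channel as well. Let
$$\Phi_N(\xi)=\inf\big\{\xi_R^2(\Lambda^{\otimes N}\rho):\ \Lambda\text{ a qubit channel},\ \xi_R(\rho)\ge\xi\big\}.$$

**Theorem 2.**

(a) For every $N$, channel and input, if $s=\xi_R'\le\frac12$, then
$$\xi_R\le\frac{s+\frac12\sqrt N\,s^2}{(1-s)^3}. \tag{9}$$

(b) If $\xi_N\sqrt N\to\infty$ and $\xi_N/\sqrt N\to0$, then
$$\Phi_N(\xi_N)=(2+o(1))\,\frac{\xi_N}{\sqrt N}. \tag{10}$$
In particular, the best Wineland parameter obtainable from a Wineland-unsqueezed state is $\Phi_N(1)=(2+o(1))/\sqrt N$.

(c) If the input must also be KU-unsqueezed, the optimum is $(4+o(1))/\sqrt N$.

In (b) and (c), amplitude damping of pure symmetric states attains the asymptotic value.

*Proof.* (a) Let $n$ be the optimal output direction, so that $V(a)+\delta(n)=s^2|m'|^2$. By Lemma 1,
$$V(a)\le s^2|m'|^2,\qquad 2|\beta|\le s^2|m'|^2,\qquad |b|\le s|m'| .$$
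Since $|m'|\le|m|+|b|$, we have $|m|\ge(1-s)|m'|>0$.

By Eq. (3), the vector $w=a+\beta m/|m|^2$ is orthogonal to $m$. Using $s\le\frac12$,
$$|w|^2=|a|^2-\frac{\beta^2}{|m|^2}\ge1-s^2-s^4\ge(1-s)^2 .$$
The triangle inequality and $V(m/|m|)\le N(1-|m|^2)$ now give
$$(1-s)\,\xi_S\le\sqrt{V(w)}\le \frac{s|m|}{1-s}+\frac{s^2|m|\sqrt{N(1-|m|^2)}}{2(1-s)^2}. \tag{11}$$
Dividing by $(1-s)|m|$ yields (9).

(b) Put $y=\xi_N/\sqrt N$, so that $y\to0$ and $Ny\to\infty$.

For the lower bound it suffices to consider $s^2\le3y$. Then $s\to0$ and $s/\xi_N\le\sqrt{3/(Ny)}\to0$. Equation (9) gives $s^2\ge(2-o(1))y$.

For the upper bound, fix $\kappa>1$ and take the state (6) with
$$K=\lfloor(Ny)^{1/4}\rfloor,\qquad \mu^2=1/K,\qquad \zeta=-\kappa y\mu^2 .$$
We have $K\to\infty$ and $K^3=o(Ny)$. Writing $\sim$ for a ratio tending to 1, Lemma 2 gives
$$m_x\sim|m|\sim\mu,\qquad m_z\sim-\kappa y\mu^2,$$
$$V(e_x)\sim N,\qquad V(e_y)\sim N\mu^2/2,\qquad V(e_z)=o(y\mu^2).$$
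After division by $|m|$, the first entry in (7) is $\sim\sqrt{N/2}$, which exceeds $\xi_N$ for large $N$. The second is $\kappa\xi_N(1+o(1))-o(\sqrt y)$, and $\sqrt y=o(\xi_N)$. So $\xi_R\ge\xi_N$ for large $N$.

Apply amplitude damping with $\eta=1/(1+|m_z|)$. Then $m'=\sqrt\eta\,m_xe_x$ and $\delta(e_z)=2(1-\eta)$. Taking $n=e_z$ in Eq. (3),
$$\xi_R'^2\le\frac{2(1-\eta)+\eta^2V(e_z)}{\eta\,m_x^2}\sim2\kappa y. \tag{12}$$
Now let $\kappa\to1$.

(c) Insert $\xi_S\ge1$ and $|m|\sqrt{1-|m|^2}\le\frac12$ in (11). Whenever $s=O(N^{-1/4})$, this gives $s^2\ge(4-o(1))/\sqrt N$.

For attainment take $K=\lfloor N^{1/8}\rfloor$, $\mu^2=\frac12$ and $\zeta=-\kappa/\sqrt N$. Then $m_x^2\to\frac12$, $m_z\sim\zeta$, $V(e_x)\sim N/2$, $V(e_y)\to\infty$ and $V(e_z)=o(N^{-1/2})$. Equation (7) gives $\xi_S\ge\kappa-o(1)$. The quotient in (12) is now $\sim4\kappa/\sqrt N$. Again let $\kappa\to1$. ∎

Equation (10) says that the best output $\xi_R^2$ is twice the geometric mean of the input value and the Heisenberg scale $1/N$. On a decibel scale, noise alone can cover half the distance to the Heisenberg scale, up to 3 dB, and no more.

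### C. Dynamics at long times

Let $\Lambda_t=e^{t\mathcal L}$, where $\mathcal L$ is a qubit Lindblad generator [15] with nonzero dissipative part. We call $\mathcal L$ *pure amplitude damping* if, in some orthonormal basis, it can be written with a diagonal Hamiltonian and the single jump operator $\sqrt\gamma\,|0\rangle\langle1|$.

**Theorem 3.**

(a) If $\mathcal L$ is not pure amplitude damping, then for every $N$ and every input, $\xi_R^2(t)\ge1$ at all sufficiently large $t$.

(b) For pure amplitude damping towards $e_z$, as $t\to\infty$ at fixed $N$,
$$\xi_R^2(t)=1+Fe^{-\gamma t}+o(e^{-\gamma t}),\qquad F=2(1-m_z)-m_x^2-m_y^2+\lambda_{\min}(C_\perp), \tag{13}$$
where $C_\perp$ is the $xy$ block of $C$. For all large $N$ there are pure symmetric inputs with $\xi_S>1$ and $F<0$. These become Wineland squeezed and remain so at all later times.

*Proof.* Write the jump operators as $l_k\cdot\vec\sigma$ with $l_k\in\mathbb C^3$, and put $S={\rm Re}\sum_kl_kl_k^\dagger$. The Bloch equation $\dot r=Gr+g$ has
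$$G+G^T=-4[({\rm tr}\,S)I-S].$$
If $S$ has rank at least two, this matrix is negative definite and $A_t=e^{tG}\to0$.

If $S$ has rank one, the dissipator is dephasing about an axis $e$. An eigenvector of $G$ whose eigenvalue has zero real part must then be proportional to $e$. So either $A_t\to0$, or the Hamiltonian rotates about $e$. This leaves three cases.

*Case 1: dephasing and rotation about $e_z$.* The transverse block of $A_t$ tends to zero and $m_z$ is conserved.

- If $|m_z|=1$, the state is coherent and stationary.
- If $0<|m_z|<1$, then $A_t^Tn\to0$ uniformly over $n\perp m'$. Hence $\xi_R^2\to1/m_z^2>1$.
- If $m_z=0$ and $m\ne0$, then $V(e_z)>0$, because a state with sharp $J_z$ has no transverse mean. For $n\perp m'$ we have $V'(n)=1+n_z^2C_{zz}+o(1)\ge\min\{1,V(e_z)\}+o(1)$. Since $m'\to0$, we get $\xi_R\to\infty$.
- If $m=0$, then $m'=0$ at all times.

*Case 2: $A_t\to0$ and the stationary qubit state is mixed.* Then $C'\to0$, while $|m'|$ tends to a number below 1. So $\xi_R^2>1$ eventually.

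*Case 3: $A_t\to0$ and the stationary state is a pure state $|0\rangle$.* The condition $\langle1|\mathcal L(|0\rangle\langle0|)|1\rangle=0$ makes $|0\rangle$ an eigenvector of every jump operator. Subtracting multiples of the identity, which only changes the Hamiltonian, brings these operators to the form $c_k|0\rangle\langle1|+d_k|1\rangle\langle1|$. Stationarity then forces the Hamiltonian to be diagonal.

With $\gamma=\sum|c_k|^2$ and $\gamma_d=\sum|d_k|^2$, the single-qubit equations are
$$\dot\rho_{11}=-\gamma\rho_{11},\qquad \dot\rho_{01}=\Big(i\omega-\frac{\gamma+\gamma_d}2\Big)\rho_{01}+\sum_kc_k\bar d_k\,\rho_{11}.$$
Here $\gamma>0$ because $A_t\to0$. Since $m'-e_z=A_t(m-e_z)$ and $1-m_z'=e^{-\gamma t}(1-m_z)$, we have
$$|m'|^2(\xi_R'^2-1)=2e^{-\gamma t}(1-m_z)-|A_t(m-e_z)|^2+\min_{n\perp m'}n^TA_tCA_t^Tn. \tag{14}$$

If $\gamma_d>0$, every eigenvalue of $G$ has real part below $-\gamma/2$, so $\|A_t\|^2=o(e^{-\gamma t})$. The first term of (14) then dominates unless $m_z=1$, which is the stationary coherent state. This proves (a).

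If $\gamma_d=0$, the noise is pure amplitude damping. Up to a rotation about $e_z$, the matrix $e^{\gamma t/2}A_t$ tends to ${\rm diag}(1,1,0)$. The plane orthogonal to $m'$ tends to the $xy$ plane, so (14) gives (13).

For the last claim, take the state (6) with fixed parameters satisfying $\zeta\ne0$ and $R\mu q>\frac12$. Equation (7) gives $\xi_S\to\infty$. Orient this state so that the damping is towards its $+x$ axis. Bounding $\lambda_{\min}$ by $C_{zz}$ in the axes of (6) gives
$$F\le V(e_z)+1-2m_x, \tag{15}$$
which is negative for large $N$. ∎

The effect already occurs in small systems. For $N=16$, the Dicke superposition $\frac12(|3\rangle+\sqrt2|4\rangle+|5\rangle)$ has
$$m=\Big(\tfrac18\sqrt{14+\sqrt{195}},\,0,\,\tfrac12\Big),\qquad V(e_z)=\tfrac18,\qquad \xi_R^2=\frac{8(462-15\sqrt{195})}{(30+\sqrt{195})^2}\approx1.045 .$$
It is Wineland-unsqueezed. For damping towards $+x$, Eq. (15) gives $F<-0.19$, so it becomes permanently squeezed.

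### D. Quantities that no channel improves

Local noise cannot create entanglement, so the generated Wineland squeezing must draw on something already present in the input. Define
$$\xi_O^2=\inf_{n:\ m\times n\neq0}\frac{V(n)}{|m\times n|^2}\le\xi_R^2 .$$
This is the parameter of Sørensen et al. [3], optimized over all directions, including oblique ones.

Consider also the optimal spin squeezing inequalities of Tóth et al. [4]. In terms of $C$ they state that, for every orthonormal frame and every subset $\mathcal I$ of its axes, separable states satisfy
$$\frac1{N-1}\sum_{k\notin\mathcal I}C_{kk}-\sum_{k\in\mathcal I}C_{kk}\le1-|m|^2 .$$
Maximizing over frames and subsets combines them into one inequality (compare [16]):
$$T(C):=\frac{{\rm tr}\,C_+}{N-1}+{\rm tr}\,C_-\le1-|m|^2, \tag{16}$$
where $C_\pm\ge0$ are the positive and negative parts of $C$.

**Theorem 4.** For every channel, $N$ and input, $\xi_O'^2\ge\min\{1,\xi_O^2\}$. If the input satisfies (16), so does the output.

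*Proof.* For any $n$, Eqs. (1) and (2) give $V'(n)=V(a)+\nu$, where
$$\nu=1-(n\cdot m')^2-|a|^2+(a\cdot m)^2 .$$
Since $n\cdot m'=a\cdot m+\beta$, the first inequality in (4) gives $\nu\ge1-(|a|+|\beta|)^2\ge0$. The second gives
$$\nu+|m\times a|^2=1-(n\cdot m')^2-|a|^2(1-|m|^2)\ge|m'\times n|^2 .$$
With $c=\min\{1,\xi_O^2\}$ we obtain
$$V'(n)\ge c|m\times a|^2+\nu\ge c|m'\times n|^2 .$$

For the second claim, $\pm ACA^T\le AC_\pm A^T$ implies ${\rm tr}\,C'_\pm\le\|A\|^2\,{\rm tr}\,C_\pm$. Therefore, by (4),
$$T(C')\le\|A\|^2(1-|m|^2)\le1-|m'|^2 .\qquad∎$$

Wineland squeezing is thus generated only from inputs with $\xi_O<1$. The noise turns the mean spin until an oblique direction of low variance becomes transverse.

### E. Dynamics of the superposition of GHZ and W states

Noiseless squeezing of GHZ–W superpositions was studied in Ref. [17]. For the state (5) with $\alpha<1$, put
$$u=\sqrt{\frac{3\alpha}{2(1-\alpha)}},\qquad D=3+2u^2 .$$
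Evaluating the one- and two-qubit expectation values gives $m=(2u,0,1)/D$ and
$$C=\frac4{D^2}\begin{pmatrix}3+3u+2u^3&0&2u(1+u^2)\\0&(1-u)D&0\\2u(1+u^2)&0&2(u^4+u^2-1)\end{pmatrix}. \tag{17}$$
Let $u_0\approx0.585$ be the unique positive root of $P(u)=4u^3+4u^2-2u-1$. It corresponds to $\alpha_0\approx0.186$.

**Theorem 5.**

(a) The state $|\psi_\alpha\rangle$ is KU squeezed exactly when $\alpha_0<\alpha<1$ and $\alpha\ne2/5$.

(b) For all other $\alpha$, it remains unsqueezed at all times under the three channels of Sec. II B.

(c) For no $\alpha$ does any qubit channel make it Wineland squeezed.

(d) Amplitude damping towards $|1\rangle$ generates KU squeezing, during an interval of time, for every $0<\alpha\le\alpha_0$.

*Proof.* At $\alpha=1$ we have $m=0$ and $C={\rm diag}(0,0,2)$. Then $C'\ge0$ for every channel, and no squeezing occurs. Assume now $\alpha<1$.

(a) The transverse plane is spanned by $e_y$ and $w=(1,0,-2u)$, and $e_y^TCw=0$. From (17),
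$$C_{yy}=\frac{4(1-u)}D,\qquad w^TCw=\frac{4(u-1)P(u)}D,\qquad e_x^TCw=\frac{4(1-u)(1+2u)}D .$$
One of the first two is negative exactly when $u>u_0$ and $u\ne1$. The value $u=1$ is $\alpha=2/5$.

(b) Phase damping and depolarization are unital, so Theorem 1(a) applies. For amplitude damping, $A^T$ maps the transverse output plane onto the span of $e_y$ and $w+he_x$, with $h=D(1-\eta)/\eta\ge0$. Consider
$$f(h)=w^TCw+2h\,e_x^TCw+h^2C_{xx}.$$
For $u\le u_0$ or $u=1$, all three coefficients and $C_{yy}$ are nonnegative. Hence $\xi_S'\ge1$.

(c) By Eq. (1), $\xi_O\ge1$ is equivalent to $C+(1-|m|^2)I\ge0$. Here $1-|m|^2=4(2+2u^2+u^4)/D^2$. Apart from the factor $4/D^2$, the diagonal entries of this matrix are
$$xx:\quad 5+3u+2u^2+2u^3+u^4\ge(1+u^2)^2,$$
$$yy:\quad u^2(u-1)^2+3u^2-3u+5>0,$$
$$zz:\quad 4u^2+3u^4\ge4u^2 .$$
The $xz$ entry is $2u(1+u^2)$, so the matrix is positive semidefinite. Theorem 4 gives $\xi_R'\ge\xi_O'\ge1$.

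(d) Now $h=-D(1-\eta)/\eta$, which runs through all negative values as time increases. The $xz$ block of $C$ has determinant
$$\frac{32(u-1)[u^4+(u+1)^2]}{D^3},$$
which is negative for $0<u\le u_0$. Since $w$ and $e_x$ span this plane and $C_{xx}>0$, the minimum of $f$ is negative. It lies at $h=-e_x^TCw/C_{xx}<0$. Also $m_x'\ne0$, so $\xi_S'<1$ near the corresponding time. ∎

Part (b) contradicts the generation reported in Ref. [12]. There the direction of the mean spin is scanned as a free parameter, whereas the KU criterion fixes it from the state. For depolarization with $A=\lambda I$ and $\lambda\neq0$, Eq. (3) gives
$$\xi_S'^2-1=\lambda^2(\xi_S^2-1).$$
So this channel lets existing KU squeezing persist, but never produces it.

## IV. Conclusion

Independent noise generates KU squeezing precisely when it is neither unital nor semiclassical. For those channels, unsqueezed inputs asymptotically reach the same limits as arbitrary inputs. The best Wineland parameter that any channel can generate from an unsqueezed state is $(2+o(1))/\sqrt N$. Amplitude damping attains it, and it is the only time-independent Markovian noise under which Wineland squeezing can be permanent. The effect converts correlations already present in the input, and it never produces a new violation of the optimal spin squeezing inequalities.

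The exact value of $\Phi_N(1)$ at finite $N$, and the smallest $N$ that allows Wineland squeezing to be generated, are not determined here.
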